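\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Minimal-mass blowup solutions to NLSS: a short proof]{A short proof of the classification of minimal-mass blowup solutions to the two dimensional focusing cubic Schr\"odinger system}
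\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X. Cheng, Z. Ma and J. Zheng proved that a non-scattering $L^2$ solution of the finitely coupled focusing cubic Schr\"odinger system on $\R^2$ with the mass of the ground state is a soliton or a pseudo-conformal transform of one. The case of one component is a theorem of B. Dodson. We give a short proof of the full result. It rests on one long time Strichartz estimate, in which the frequency cutoff may be an arbitrarily small power of the length of the time interval, and on one virial inequality with a moving center. It needs no modulation equations and no atomic spaces. Scattering below the ground state is not assumed; it is proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
Fix a positive integer $N$. The subject of this article is the nonlinear Schr\"odinger system (NLSS)
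\begin{equation}\label{nls}
i\partial_tu+\Delta u=-F(u),\qquad F_j(u)=\big(2|u|^2-|u_j|^2\big)u_j,\quad 1\le j\le N,
\end{equation}
for $u:I\times\R^2\to\C^N$. Here $|u|^2=\sum_j|u_j|^2$, and $I$ is the maximal lifespan. The mass and the energy are
\[
M(u)=\int|u|^2\dd x,\qquad E(u)=\int\Big(\frac12|\nabla u|^2-\frac14G(u)\Big)\dd x,\qquad G(u)=2|u|^4-\sum_j|u_j|^4.
\]
Besides time translation and time reversal, the system has the following symmetries, which preserve the mass and the $L^4_{t,x}$ norm:
\begin{enumerate}
\item phase rotations, Galilean transformations, translations and scaling, which act on initial data through the group $\cG$ of maps
\begin{equation}\label{group}
(gf)_j(x)=e^{i\gamma_j}e^{ix\cdot\xi}\lambda^{-1}f_j\big(\lambda^{-1}(x-x_0)\big);
\end{equation}
\item the pseudo-conformal transformation
\begin{equation}\label{pc}
\tilde u(\tau,x)=\tau^{-1}e^{i|x|^2/4\tau}\,u\big(T-\tau^{-1},\tau^{-1}x\big),\qquad \tau>0.
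\end{equation}
\end{enumerate}
Let $Q_0$ be the positive radial solution of $\Delta Q_0-Q_0=-Q_0^3$, which is a Schwartz function. The ground state of \eqref{nls} is $\bQ=(Q,\dots,Q)$ with $Q=(2N-1)^{-1/2}Q_0$, and $e^{it}\bQ$ is a solution.

\begin{definition}
A solution blows up forward in time if its $L^4_{t,x}$ norm on $[t_0,\sup I)\times\R^2$ is infinite for $t_0\in I$. Backward blowup is defined in the same way.
\end{definition}

\subsection{On the mass critical nonlinear Schr\"odinger equation}
For $N=1$, \eqref{nls} is the focusing mass critical NLS. M. I. Weinstein \cite{W1} showed that $H^1$ solutions with mass below that of $Q_0$ are global, and B. Dodson \cite{D15} proved scattering for all $L^2$ data in this range. At the threshold, F. Merle \cite{M} classified the $H^1$ solutions that blow up in finite time. Global radial $H^1$ solutions were treated by R. Killip, D. Li, M. Visan and X. Zhang \cite{KLVZ} in high dimensions, and by D. Li and X. Zhang \cite{LZ} in dimensions two and three. For $L^2$ data, C. Fan \cite{F} (in the radial case) and B. Dodson \cite{D22} obtained convergence to the ground state along a sequence of times. B. Dodson \cite{D23,D24} then completed the classification in dimensions up to $15$.

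\subsection{On the mass critical coupled system}
X. Cheng, Z. Guo, G. Hwang and H. Yoon \cite{CGHY} proved scattering for \eqref{nls} below the mass $M(\bQ)$. X. Cheng, Z. Ma and J. Zheng \cite{CMZ} obtained the classification at this mass. (They also study an infinitely coupled system, which is not considered here.)

The proof in \cite{CMZ} follows the scheme of \cite{D22,D23}, as does the recent treatment of the Hartree equation in \cite{MMZ}. We know of no other proof for general $L^2$ data. In that scheme, sequential convergence comes from an interaction Morawetz estimate and the long time Strichartz estimate of the scattering theory. Near the ground state one then needs modulation equations, a second long time Strichartz estimate in $U^2_\Delta$ and a separate virial inequality. A multiscale bootstrap follows, which puts the remainder in $L^p$ of the rescaled time for every $p>1$.

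\subsection{Main result}
We give a new proof of the following theorem.

\begin{theorem}[Classification of minimal-mass blowup solutions, \cite{CMZ}]\label{main}
Let $u$ be an $L^2$ solution of \eqref{nls} with $M(u)=M(\bQ)$ and $\|u\|_{L^4_{t,x}(I\times\R^2)}=\infty$. Then there are $\lambda>0$, $\gamma_1,\dots,\gamma_N\in[0,2\pi]$ and $\tilde x,\xi\in\R^2$ for which one of the following holds:
\begin{enumerate}
\item $I=\R$ and
\begin{equation}\label{sol}
u_j(t,x)=e^{i\gamma_j-it|\xi|^2}e^{i\lambda^2t}e^{ix\cdot\xi}\lambda Q\big(\lambda(x-2t\xi)-\tilde x\big);
\end{equation}
\item $I=(-\infty,T)$ or $I=(T,\infty)$ for some $T\in\R$, and
\begin{equation}\label{pcsol}
u_j(t,x)=\frac{\lambda}{|T-t|}e^{i\gamma_j}e^{\frac{i|x-\xi|^2}{4(t-T)}}e^{-\frac{i\lambda^2}{t-T}}Q\Big(\frac{\lambda(x-\xi)}{T-t}-\tilde x\Big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{CMZ} the phase $\lambda^2/(t-T)$ is printed with the opposite sign. The sign in \eqref{pcsol} is the one produced by \eqref{pc}.
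\end{remark}

\subsection{Summary of the proof}
Put
\[
\delta(f)=\inf_{g\in\cG}\|f-g\bQ\|_{L^2},\qquad \delta(t)=\delta(u(t)).
\]
The function $f\mapsto\delta(f)$ is $\cG$-invariant and $1$-Lipschitz. A sequence in $\cG$ that leaves every compact set tends weakly to zero. Hence $\cG\bQ$ is closed, and if $\delta(t)=0$ at one time then $u$ has the form \eqref{sol}.

Let $m_c$ be the supremum of those $m$ for which all solutions of mass at most $m$ obey a common $L^4_{t,x}$ bound. By the small data theory and the example $e^{it}\bQ$, we have $0<m_c\le M(\bQ)$. Following \cite{D23,CMZ}, we split Theorem \ref{main} into two statements.

\begin{theorem}[Rigidity near the ground state]\label{near}
There is $\eta_*>0$ with the following property. If $M(u)=M(\bQ)$, $0\in I$, $u$ blows up forward in time and $\delta(t)\le\eta_*$ on $[0,\sup I)$, then either $u$ has the form \eqref{sol}, or it has the form \eqref{pcsol} with $I=(-\infty,T)$.
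\end{theorem}

\begin{theorem}[Sequential convergence]\label{seq}
If $M(u)=m_c$ and $u$ blows up forward in time, then $\liminf_{t\to\sup I}\delta(t)=0$. Moreover, $m_c=M(\bQ)$.
\end{theorem}

The last assertion is the scattering theorem of \cite{D15,CGHY} for \eqref{nls}. Both theorems are deduced from the same three estimates.

\subsubsection{Coercivity}
The energy of any truncation of $u(t)$ in space and frequency controls $\delta(t)^2$, with no error term (Corollary \ref{coer}). An algebraic identity reduces this to classical facts about $Q_0$, so no matrix operator has to be studied.

\subsubsection{Long time Strichartz estimate}
Consider $n$ consecutive intervals of local existence on which $u$ lives at unit scale. Theorem \ref{lts} controls $u$ above the frequency $n^{1/p}$, for any $p$, and it does not require $u$ to be near the ground state. The estimates of this type introduced by B. Dodson correspond to $p=1$ in \cite{D16} and, near the ground state, to $p=3$ in \cite{D23}. The gain comes from using the conservation of momentum inside the induction on scales, where it stops the frequency center from drifting.

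The bilinear estimate that we need uses the mass densities only. It is a physical space argument of the kind found in \cite{PV,T,TZ}. J. Wang \cite{Wa} recently used a translation invariant bilinear norm, and a bound for the energy flux similar to Lemma \ref{flux}, for defocusing problems.

\subsubsection{Virial inequality}
Proposition \ref{vir} is a localized virial inequality centered at a truncated center of mass. With a variable radius, chosen by a one-step version of the smoothing algorithm of \cite{D15}, it gives Theorem \ref{seq}.

With a constant radius it gives two facts about the scale $\lambda(t)$ of a solution near the ground state. First, $\lambda$ changes by a factor of two within $\delta^{-3/2}$ local intervals. Here, as in T. Duyckaerts and F. Merle \cite{DM}, we use that the virial quantity is itself small with $\delta$. Second, $\lambda^2$ is almost convex while it does so. These two facts replace the modulation equations and the multiscale bootstrap. They show that $\lambda$ is eventually monotone up to constants, and summing a geometric series then proves Theorem \ref{near}.

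\medskip
\noindent\textbf{Organization of the paper.} Section \ref{s2} derives Theorem \ref{main} from Theorems \ref{near} and \ref{seq}. Sections \ref{s3}, \ref{s4} and \ref{s5} contain the three estimates. Theorem \ref{seq} is proved in Section \ref{s6} and Theorem \ref{near} in Section \ref{s7}.

\subsection{Notation and preliminaries}
Implicit constants depend only on $N$ unless we say otherwise. We write $\|\cdot\|_q$ for the norm of $L^q(\R^2)$, and $\bar vw=\sum_j\bar v_jw_j$. The Fourier transform is unitary. Fix a smooth radial function $0\le\varphi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $L>0$, $P_{\le L}$ is the multiplier with symbol $\varphi(\xi/L)$, and $P_{>L}=1-P_{\le L}$.

We use the Strichartz estimates and the Christ--Kiselev lemma \cite{CK}. The latter says that if $f\mapsto\int K(t,s)f(s)\dd s$ is bounded from $L^2_t$ to $L^4_t$, with values in Banach spaces, then so is its restriction to $s<t$, with a comparable norm. The only other results quoted are the following three standard ones.

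\begin{lemma}[Local theory, see \cite{TVZ,CGHY}]\label{local}
Every datum in $L^2$ has a unique maximal solution in $C_tL^2_x\cap L^4_{t,\mathrm{loc}}L^4_x$, and its mass is conserved. If $\sup I<\infty$, the solution blows up forward in time. If $M(u)\le M(\bQ)$ and $\|u\|_{L^4_{t,x}(J)}\le A$, then $\|u\|_{L^3_tL^6_x(J)}\lesssim_A1$. If in addition $\|w(t_0)-u(t_0)\|_2=\varepsilon\le\varepsilon(A)$ for some $t_0\in J$, then the solution $w$ exists on $J$ and $\|w-u\|_{L^\infty_tL^2_x\cap L^4_{t,x}(J)}\lesssim_A\varepsilon$.
\end{lemma}

\begin{proposition}[Compactness at the critical mass]\label{comp}
Some solution of mass $m_c$ blows up forward in time. For every such solution with $0\in I$, there are $g(t)\in\cG$ such that $\{g(t)^{-1}u(t):0\le t<\sup I\}$ is precompact in $L^2$.
\end{proposition}

For $N=1$ this is \cite[Theorem 1.13 and Proposition 2.1]{TVZ}. The proof uses only the linear profile decomposition, the stability theory and the symmetries, and it is the same for the system; see \cite{CGHY}. It does not require knowing the value of $m_c$.

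\begin{lemma}[The scalar ground state, \cite{W1,W2,W3,Kw}]\label{scalar}
Let $E_0(h)=\frac12\|\nabla h\|_2^2-\frac14\|h\|_4^4$, $L_+=-\Delta+1-3Q_0^2$ and $L_-=-\Delta+1-Q_0^2$.
\begin{enumerate}
\item $\|h\|_4^4\le2\|Q_0\|_2^{-2}\|h\|_2^2\|\nabla h\|_2^2$ for $h\in H^1$, and $E_0(Q_0)=0$.
\item If $h_n\ge0$, $\|h_n\|_2=\|Q_0\|_2$, $\|\nabla h_n\|_2=\|\nabla Q_0\|_2$ and $E_0(h_n)\to0$, then suitable translates of $h_n$ converge to $Q_0$ in $H^1$.
\item $\langle L_+h,h\rangle\gtrsim\|h\|_{H^1}^2$ for real $h\perp Q_0,\,x_1Q_0,\,x_2Q_0,\,|x|^2Q_0$, and $\langle L_-h,h\rangle\gtrsim\|h\|_{H^1}^2$ for $h\perp Q_0$.
\end{enumerate}
\end{lemma}

\section{Theorems \ref{near} and \ref{seq} implying Theorem \ref{main}}\label{s2}
This reduction is taken from \cite{D23,CMZ}. We may assume that $u$ blows up forward in time and $0\in I$. If $\delta(t)\le\eta_*$ for all $t$ close to $\sup I$, Theorem \ref{near} applies after a time translation.

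Otherwise, Theorem \ref{seq} and the continuity of $\delta(t)$ give times $s_n<s_n'$ tending to $\sup I$ with
\[
\delta(s_n)=\eta_*,\qquad \delta\le\eta_*\ \text{ on }[s_n,s_n'],\qquad\delta(s_n')\to0.
\]
Then $\|u\|_{L^4_{t,x}([s_n,s_n'])}\to\infty$. Indeed, along a subsequence where this norm is bounded, Lemma \ref{local} would keep $u$ within $o(1)$ of a soliton on all of $[s_n,s_n']$.

Since $m_c=M(\bQ)$, Proposition \ref{comp} shows that a subsequence of $g(s_n)^{-1}u(s_n)$ converges in $L^2$. Let $w$ be the solution with the limit as its initial datum. The $L^4_{t,x}$ norms of $u$ on $[0,s_n]$ and on $[s_n,s_n']$ both diverge. By Lemma \ref{local}, $w$ therefore blows up in both time directions, and $\delta(w(t))\le\eta_*$ for all $t\ge0$ in its lifespan. As $\delta(w(0))=\eta_*$, it is not a soliton. By Theorem \ref{near} it has the form \eqref{pcsol} on $(-\infty,T)$. But such a solution does not blow up backward in time. This contradiction proves Theorem \ref{main}. \qed

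\section{Coercivity of the energy}\label{s3}

\begin{lemma}[Stability of the Gagliardo--Nirenberg inequality]\label{gn}
If $f\in H^1(\R^2;\C^N)$ and $M(f)\le M(\bQ)$, then
\[
E(f)\gtrsim\big(\delta(f)^2+M(\bQ)-M(f)\big)\|\nabla f\|_2^2.
\]
\end{lemma}

\begin{proof}
Let $f\neq0$, $\kappa=2-1/N$ and $h=\sqrt\kappa\,|f|$. Note that $\kappa M(\bQ)=\|Q_0\|_2^2$ and
\begin{equation}\label{split}
E(f)=\kappa^{-1}E_0(h)+\frac12\Big(\|\nabla f\|_2^2-\big\|\nabla|f|\big\|_2^2\Big)+\frac14\sum_j\Big\||f_j|^2-\frac{|f|^2}N\Big\|_2^2.
\end{equation}
All three terms are nonnegative, and Lemma \ref{scalar}(1) gives $E(f)\ge\frac12(1-M(f)/M(\bQ))\|\nabla f\|_2^2$. Multiplying $f$ by a constant to raise its mass to $M(\bQ)$ decreases $E(f)/\|\nabla f\|_2^2$, and moves $f$ by at most $(M(\bQ)-M(f))^{1/2}$ in $L^2$. So it remains to prove $E(f)\gtrsim\delta(f)^2\|\nabla f\|_2^2$ when $M(f)=M(\bQ)$. Since $\delta(f)\lesssim1$, we may also assume $E(f)\ll\|\nabla f\|_2^2$. Then $\|\nabla h\|_2\sim\|\nabla f\|_2$ by \eqref{split}.

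By Lemma \ref{scalar}(2) and the implicit function theorem, after a translation and a scaling we have $h=Q_0+\epsilon$ with $\|\epsilon\|_{H^1}\ll1$ and $\epsilon\perp x_1Q_0,\,x_2Q_0,\,|x|^2Q_0$. The Jacobian here is diagonal, with entries $\langle\partial_kQ_0,x_kQ_0\rangle=-\frac12\|Q_0\|_2^2$ and $\langle Q_0+x\cdot\nabla Q_0,|x|^2Q_0\rangle=-\|xQ_0\|_2^2$. The mass constraint reads $2\langle\epsilon,Q_0\rangle=-\|\epsilon\|_2^2$, so Lemma \ref{scalar}(3) gives
\[
\kappa E(f)\ge E_0(h)=\tfrac12\langle L_+\epsilon,\epsilon\rangle+O(\|\epsilon\|_{H^1}^3)\gtrsim\|\epsilon\|_{H^1}^2 .
\]
Since $L_-Q_0=0$, we get from this and \eqref{split} that
\[
\sum_j\langle L_-f_j,f_j\rangle=\kappa^{-1}\langle L_-\epsilon,\epsilon\rangle+\|\nabla f\|_2^2-\big\|\nabla|f|\big\|_2^2\lesssim E(f).
\]
Hence $\|f_j-c_jQ\|_{H^1}\lesssim E(f)^{1/2}$ for some $c_j\in\C$. Also $|f|^2/N=Q^2+O_{L^2}(E(f)^{1/2})$, so the last term of \eqref{split} forces $|c_j|=1+O(E(f)^{1/2})$. Thus $\delta(f)^2\lesssim E(f)$, while $\|\nabla f\|_2\sim1$.
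\end{proof}

\begin{corollary}\label{coer}
Let $u\in L^2$ with $M(u)\le M(\bQ)$. Let $0\le\chi\le1$ be Lipschitz, $\zeta\in\R^2$, and $f=e^{ix\cdot\zeta}\chi P_{\le L}u$. Then
\[
E(f)\gtrsim\delta(u)^2\|\nabla f\|_2^2\gtrsim\delta(u)^2\|f\|_4^4 .
\]
\end{corollary}

\begin{proof}
Apply $(1-s)^2\le1-s^2$, $0\le s\le1$, to each of the two cutoffs. This gives $\|u-\chi P_{\le L}u\|_2^2\le2(M(u)-M(f))$, and so $\delta(u)^2\lesssim\delta(f)^2+M(\bQ)-M(f)$.
\end{proof}

\section{Long time Strichartz estimate}\label{s4}
In this section and the next, $u$ is a solution of mass $m_c$ and $J\subset I$ is a compact interval. Spacetime norms are taken on $J\times\R^2$. Define
\begin{gather*}
\|f\|_X=\sup_{z\in\R^2}\big\||u(t,x+z)|\,|f(t,x)|\big\|_{L^2_{t,x}},\\
Y_J(L)=\|P_{>L}u\|_{L^\infty_tL^2_x}+\|P_{>L}u\|_{L^4_{t,x}}+\|P_{>L}u\|_X .
\end{gather*}
Let $Y_J(\zeta,L)$ be the same quantity with the frequency cutoff centered at $\zeta$. It equals $Y_J(L)$ for a Galilean transform of $u$. The three norms are translation invariant, so convolution in $x$ with a finite measure is bounded on them. In particular
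\begin{equation}\label{mono}
Y_J(\zeta,L)\lesssim Y_J(\zeta',K)\qquad\text{if }|\zeta-\zeta'|+2K\le L.
\end{equation}
Also, $Y_J$ is subadditive in $J$.

\subsection{The truncated conservation laws}
Given $L$, we always write
\[
v=P_{\le L}u,\qquad\rho=|v|^2,\qquad\cP=\Im(\bar v\nabla v),\qquad\cR=F(v)-P_{\le L}F(u).
\]
The function $v$ is absolutely continuous in time with values in every $H^s$, and $i\partial_tv+\Delta v+F(v)=\cR$. Hence, summing over repeated indices,
\begin{align}
\partial_t\rho&=-2\dv\cP+2\Im(\bar v\cR),\label{mass}\\
\partial_t\cP_k&=-2\partial_l\Re(\partial_k\bar v\,\partial_lv)+\tfrac12\partial_k\big(\Delta\rho+G(v)\big)+\Re\big(\bar\cR\,\partial_kv-\bar v\,\partial_k\cR\big),\label{mom}\\
\frac{\mathrm d}{\mathrm dt}E(v)&=\Im\int\bar\cR\,\big(\Delta v+F(v)\big)\dd x.\label{en}
\end{align}

\begin{lemma}[Flux estimate]\label{flux}
For every bounded function $a(t,x)$ and $|\alpha|\le2$,
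\begin{equation}\label{flux1}
\int_J\Big|\int a\,\bar\cR\,\partial^\alpha v\dd x\Big|\dd t\lesssim L^{|\alpha|}\Big(\|a\|_{L^\infty_{t,x}}Y_J(L/20)^2+\int_J\|P_{>L/10}\,a\|_\infty\|u\|_4^4\dd t\Big).
\end{equation}
Moreover, on $J$ the momentum $\int\cP\dd x$ varies by $O(L\,Y_J(L/20)^2)$, and $E(v)$ varies by $O(L^2\,Y_J(L/20)^2)$.
\end{lemma}

\begin{proof}
H\"older's inequality handles the contribution of $P_{>L/10}\,a$. So we may assume that $a$ has frequencies at most $L/5$. Write $u=u_{lo}+u_{hi}$ with $u_{lo}=P_{\le L/20}u$, so that $v=u_{lo}+P_{\le L}u_{hi}$, and expand $\cR$. The terms without $u_{hi}$ cancel. Thus $\cR=\cR_1+\cR_2$, where $\cR_1$ is linear in $u_{hi}$ and each term of $\cR_2$ contains $u_{hi}$ at least twice.

The Fourier transform of $\cR_1$ vanishes for $|\xi|\le L/2$. Indeed, for such an output all three inputs have frequency at most $7L/10$, so every $P_{\le L}$ acts as the identity. Therefore $\cR_1$ is orthogonal to $a\,\partial^\alpha u_{lo}$ and to $F(u_{lo})$.

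Every remaining term in \eqref{flux1} contains $u_{hi}$ twice. All the multipliers that occur, including $L^{-|\alpha|}\partial^\alpha P_{\le L}$, are convolutions with measures of bounded total variation. So such a term is bounded by a constant times $L^{|\alpha|}\|a\|_{L^\infty_{t,x}}$ times
\[
\sup_{z_1,\dots,z_4}\int_J\int|u_{hi}(x+z_1)|\,|u(x+z_2)|\,|u_{hi}(x+z_3)|\,|u(x+z_4)|\dd x\dd t\le\|u_{hi}\|_X^2 .
\]
This proves \eqref{flux1}. Bernstein's inequality gives $|F(v)|\lesssim L^2|v|$ and $|F(v)-F(u_{lo})|\lesssim L^2|P_{\le L}u_{hi}|$. The same argument then yields $\int_J|\int\bar\cR F(v)\dd x|\dd t\lesssim L^2\|u_{hi}\|_X^2$. Now use \eqref{mom} and \eqref{en}.
\end{proof}

\subsection{Decay of the high frequencies}

\begin{lemma}[Bilinear estimate]\label{bil}
Suppose that $Y_J(K)\le1$ and $L\ge320K$. Let $h\in C_tL^2_x\cap L^4_{t,x}$ have frequencies $|\xi|\ge L$, and let $(i\partial_t+\Delta)h=f\in L^{4/3}_{t,x}$. Then
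\[
\|h\|_X\lesssim Y_J(K)\|h\|_{L^4_{t,x}}+(K/L)^{1/2}S,\qquad S^2=\|h\|_{L^\infty_tL^2_x}^2+\sup_z\big\||h(t,x+z)|\,|f(t,x)|\big\|_{L^1_{t,x}} .
\]
\end{lemma}

\begin{proof}
Let $w=P_{\le20K}u$. By H\"older's inequality and \eqref{mono}, $u-w$ contributes the first term. The hypotheses and $S$ are unchanged when $h$ is translated, so it suffices to bound $\||w||h|\|_{L^2_{t,x}}$.

Use smooth multipliers to split $h$ into pieces with frequencies $L'\le|\xi|\le4L'$, where $L'=L/2,L,2L,\dots$. Split each of these into four pieces, on which one of $\pm\xi_1,\pm\xi_2$ is at least $L'/2$. The multipliers have kernels that are uniformly bounded in $L^1$. We claim that each piece $h'$ satisfies
\begin{equation}\label{piece}
\big\||w||h'|\big\|_{L^2_{t,x}}^2\lesssim(K/L')S^2 .
\end{equation}
The lemma follows by summing a geometric series. By symmetry we consider a piece with $\xi_1\ge L'/2$.

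Let $\theta$ be the convolution of $(1+s^2)^{-1}$ with a Fej\'er kernel. Then $\theta\in L^1(\R)$, $\theta(s)\gtrsim(1+s^2)^{-1}$, and $\hat\theta$ is supported in $[-1,1]$. Put $\Theta(s)=\int_{-\infty}^s\theta$ and
\[
\mathcal I(t)=\iint\Theta\big(K(x_1-y_1)\big)|h'(t,x)|^2|w(t,y)|^2\dd x\dd y,\qquad 0\le\mathcal I\lesssim S^2 .
\]
Differentiate $\mathcal I$ using the two continuity equations. The source term of $h'$ contributes $O(S^2)$ in $L^1_t$. So does the source term of $w$, by \eqref{flux1} with $20K$ in place of $L$, because the weight $y\mapsto\int\Theta(K(x_1-y_1))|h'(x)|^2\dd x$ is $O(S^2)$ and has frequencies at most $K$. What remains of $\mathcal I'$ is
\[
2K\iint\theta\big(K(x_1-y_1)\big)\Big[\Im(\bar h'\partial_1h')(x)\,|w(y)|^2-|h'(x)|^2\,\Im(\bar w\partial_1w)(y)\Big]\dd x\dd y .
\]
Fix $s=x_1-y_1$, $x_2$ and $y_2$, and let $W(x_1)=h'(x_1,x_2)\otimes\bar w(x_1-s,y_2)$. The bracket equals $\Im(\bar W\partial_1W)$, and $W$ has frequencies at least $L'/2-40K\ge L'/4$. By Plancherel's theorem in $x_1$, the last display is at least
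\[
\frac{KL'}2\iint\theta\big(K(x_1-y_1)\big)|h'(x)|^2|w(y)|^2\dd x\dd y .
\]
Finally, $w=P_{\le40K}w$ and the Cauchy--Schwarz inequality give $|w(x)|^2\lesssim K^2\int\theta(K(x_1-y_1))|w(y)|^2\dd y$. Integrating $\mathcal I'$ over $J$ now proves \eqref{piece}.
\end{proof}

\begin{lemma}[Smallness implies decay]\label{decay}
For every $p\ge1$ there is $\eta\in(0,\frac12]$ such that, if $Y_J(K)\le\eta$, then
\[
Y_J(L)\lesssim_p\|\hat u(t_0)\|_{L^2(|\xi|\ge K)}+(K/L)^p\qquad\text{for all }t_0\in J,\ L\ge2K.
\]
\end{lemma}

\begin{proof}
Let $L\ge320K$ and $\varepsilon=Y_J(K)+(K/L)^{1/2}$. Put $U=|u|+|P_{\le L/6}u|$, so that $\|Uf\|_{L^2_{t,x}}\lesssim\|f\|_X$ for every $f$. We have $P_{>L}F(P_{\le L/6}u)=0$ and $|F(u)-F(P_{\le L/6}u)|\lesssim U^2|P_{>L/6}u|$. Thus $h=P_{>L}u$ solves
\[
(i\partial_t+\Delta)h=P_{>L}(Uf)\qquad\text{for some $f$ with }\|f\|_{L^2_{t,x}}\lesssim Y_J(L/6).
\]
In Lemma \ref{bil} we then have $S^2\lesssim Y_J(L)^2+\|h\|_X\|f\|_{L^2_{t,x}}\lesssim Y_J(L/6)^2$. Hence $\|h\|_X\lesssim\varepsilon Y_J(L/6)$.

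Applied to free waves, Lemma \ref{bil} gives $\|Ue^{it\Delta}P_{>L}\phi\|_{L^2_{t,x}}\lesssim\varepsilon\|\phi\|_2$. By duality,
\[
\Big\|\int_{J'}e^{-is\Delta}P_{>L}(Uf)\dd s\Big\|_2\lesssim\varepsilon\|f\|_{L^2_{t,x}}
\]
for every $f\in L^2_{t,x}$ and every interval $J'\subset J$. This bounds the Duhamel term of $h$ in $L^\infty_tL^2_x$. With the Strichartz estimate and the Christ--Kiselev lemma, it also bounds it in $L^4_{t,x}$. Altogether,
\[
Y_J(L)\le C\|P_{>L}u(t_0)\|_2+C\varepsilon\,Y_J(L/6).
\]
If $\eta$ is small and $L\ge C(p)K$, then $C\varepsilon\le6^{-p}$. Iterate until the frequency lies in $[2K,C(p)K]$, where $Y_J\lesssim1$ by \eqref{mono}.
\end{proof}

\subsection{Induction on scales}

\begin{theorem}[Long time Strichartz estimate]\label{lts}
For every integer $p\ge1$ there are $\eta_p,C_p>0$ with the following property. Let $J$ be the union of consecutive compact intervals $J_1,\dots,J_n$. Suppose that, for some $\xi_k\in\R^2$ and $\mu_k>0$,
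\[
\|u\|_{L^4_{t,x}(J_k)}\le1,\qquad\sup_{t\in J_k}\|\hat u(t)\|_{L^2(|\xi-\xi_k|\ge\mu_k)}\le\eta_p,\qquad K\ge C_p\Big(\sum_k\mu_k^p\Big)^{1/p},
\]
and that one of the $\xi_k$ is zero. Then $|\xi_k|\le K/2$ for all $k$. Moreover, for $t_0,t\in J$ and $L\ge40K$,
\begin{gather}
Y_J(L/20)\lesssim_p\beta:=\|\hat u(t_0)\|_{L^2(|\xi|\ge K)}+(K/L)^p,\label{lts1}\\
|E(v(t))-E(v(t_0))|\lesssim_pL^2\beta^2 .\label{lts2}
\end{gather}
\end{theorem}

\begin{proof}
Let $\eta$ be the constant of Lemma \ref{decay} for the exponent $p+1$. Without assuming that some $\xi_k$ vanishes, we prove by induction on $n$ that
\begin{equation}\label{ind}
|\xi_k-\xi_l|\le K/2\quad\text{and}\quad Y_J(\xi_k,K)\le\eta\qquad\text{for all }k,l.
\end{equation}
The theorem then follows from Lemmas \ref{decay} and \ref{flux}. Let $B\ge80$ be an integer to be chosen. Implicit constants below depend on $p$, but not on $B$, $\eta_p$, $C_p$ or $n$.

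\textbf{Step 1: Division into blocks.} Let $W_k=\sum_{l\le k}\mu_l^p$. Each index $k$ for which $(W_{k-1},W_k]$ contains a multiple of $B^{-p}W_n$ forms a block by itself; $k=n$ is such an index. The runs of other indices form the remaining blocks. There are at most $2B^p$ blocks. Each block of the second kind has fewer than $n$ indices, and on it $\sum\mu_l^p\le B^{-p}W_n$.

Let $J'$ be the time interval of a block and let $J_k\subset J'$. We claim that
\begin{equation}\label{block}
Y_{J'}(\xi_k,K/40)\lesssim\gamma:=\eta_p^{1/4}+B^{-p-1}+C_p^{-1}.
\end{equation}
For a block of the first kind, this follows from $K/40\ge\mu_k$, Lemma \ref{local}, and the inequalities
\[
\|f\|_X\le\|f\|_{L^4_{t,x}}\le\|f\|_{L^\infty_tL^2_x}^{1/4}\|f\|_{L^3_tL^6_x}^{3/4}\qquad\text{on }J_k.
\]
For a block of the second kind, the induction hypothesis gives $Y_{J'}(\xi_k,K/B)\le\eta$. Since $K/B\ge\mu_k$, Lemma \ref{decay} with $t_0\in J_k$ gives \eqref{block}. When $n=1$ there is no block of the second kind, so the argument also covers the base case.

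\textbf{Step 2: The frequency center.} Work on one block, and make $\xi_k=0$ by a Galilean transformation. Take $L=K/2$. By \eqref{block} and Lemma \ref{flux}, on $J'$ we have $M(v)\ge m_c/2$, and $\int\cP\dd x=\int\xi|\hat v|^2\dd\xi$ varies by $O(\gamma^2K)$. For $t\in J_l\subset J'$,
\[
\Big|\int\cP\dd x-M(v)\xi_l\Big|\lesssim\mu_l+(K+|\xi_l|)\eta_p^2,\qquad\mu_l\le K/C_p .
\]
Comparing $l$ with $k$, we find $|\xi_l-\xi_k|\lesssim\gamma K$ within a block. We also have $|\xi_k-\xi_{k+1}|\le\mu_k+\mu_{k+1}\le2\gamma K$ for every $k$. Otherwise the two frequency balls would be disjoint, and the mass at the common endpoint would be at most $2\eta_p^2<m_c$. Hence $|\xi_k-\xi_l|\lesssim B^p\gamma K$ for all $k$ and $l$.

\textbf{Step 3: Conclusion.} We can make $B^p\gamma$ as small as we like by choosing $B$ large, and then $\eta_p$ small and $C_p$ large. This gives the first half of \eqref{ind}. By \eqref{mono}, \eqref{block} and subadditivity, it follows that $Y_J(\xi_k,K)\lesssim B^p\gamma$, which gives the second half.
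\end{proof}

\section{A virial inequality}\label{s5}
Fix a smooth concave function $\psi$ on $[0,\infty)$ that equals $s$ for $s\le1$ and is constant for $s\ge2$. For $z\in\R^2$ put
\[
a(z)=\psi(|z|)\frac z{|z|},\qquad A(z)=\nabla a(z),\qquad b(z)=\int_0^{|z|}s\psi'(s)\dd s .
\]
The matrix $A$ is symmetric, $0\le A\le\mathrm{Id}$, and $\nabla b=Az$ has compact support. For $|z|\le1$ we have $a=z$, $A=\mathrm{Id}$ and $b=|z|^2/2$. The functions $a$, $b$ and all their derivatives are bounded.

Let $r(t)\ge L^{-1}$ be a Lipschitz function on $J$, and set
\[
\Xi=Y_J(L/20)^2+\int_J(rL)^{-100}\|u\|_4^4\dd t .
\]
Given a curve $y(t)$, we evaluate $a$, $A$ and $b$ at $z=(x-y(t))/r(t)$. For these weights the right side of \eqref{flux1} is $O(L^{|\alpha|}\Xi)$, whatever the curve.

\begin{proposition}[Virial inequality]\label{vir}
There is $\varepsilon_0>0$ with the following property. Suppose that $\Xi\le\varepsilon_0^2$ and $\delta(t)>0$ on $J$, and that for each $t\in J$ there is $x(t)\in\R^2$ with $\|u(t)\|_{L^2(|x-x(t)|\ge\varepsilon_0r(t))}\le\varepsilon_0$. Then there is a Lipschitz curve $y(t)$ such that
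\begin{equation}\label{center}
|y(t)-x(t)|\le\frac r4,\qquad|\dot y|\lesssim L+|\dot r|,\qquad\Big|\int a\rho\dd x\Big|\lesssim\Xi,
\end{equation}
and $Z(t)=\int a\cdot\cP\dd x$ satisfies, almost everywhere,
\begin{equation}\label{virial}
r\,(Z'+\cE)\ge c\,\delta^2\|v\|_4^4-C\int_{|z|\ge1/2}\Big(|v|^4+\frac{|v|^2}{r^2}\Big)\dd x-C\frac{\dot r^2}{\delta^2},\qquad\int_J|\cE|\dd t\lesssim L\,\Xi .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: The center.} Since $\|u-v\|_2\le\varepsilon_0$, for every $t\in J$ and $y\in\R^2$ we have
\begin{equation}\label{approx}
\int a\Big(\frac{x-y}r\Big)\rho\dd x=m_c\,a\Big(\frac{x(t)-y}r\Big)+O(\varepsilon_0).
\end{equation}
So $y\mapsto y+m_c^{-1}r\int a\rho\dd x$ maps the disc $|y-x(t)|\le r$ into itself. At the initial time of $J$, let $y$ be a fixed point, so that $\int a\rho\dd x=0$. Continue $y$ by the ordinary differential equation
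\begin{equation}\label{ode}
\int A\big(2\cP-(\dot y+\dot rz)\rho\big)\dd x=0,
\end{equation}
which determines $\dot y$ as long as the matrix $\int A\rho\dd x$ is invertible.

By \eqref{mass} and \eqref{ode}, $\frac{\mathrm d}{\mathrm dt}\int a\rho\dd x=2\int a\Im(\bar v\cR)\dd x$. Hence $|\int a\rho\dd x|\lesssim\Xi$ by \eqref{flux1}. Then \eqref{approx} forces $|y-x(t)|\le r/4$, and therefore $\int A\rho\dd x\ge\frac12m_c\,\mathrm{Id}$. As $\|\cP\|_1\lesssim L$, we get $|\dot y|\lesssim L+|\dot r|$. So $y$ exists on all of $J$ and \eqref{center} holds.

\textbf{Step 2: The identity.} Put $\cE=-\Re\int\bar\cR\,(2a\cdot\nabla v+r^{-1}(\tr A)v)\dd x$. It obeys the stated bound by \eqref{flux1}. From \eqref{mom},
\[
r(Z'+\cE)=\int\Big[2A_{kl}\Re(\partial_k\bar v\,\partial_lv)-A(\dot y+\dot rz)\cdot\cP-\frac{\tr A}2G(v)-\frac{\Delta_z\tr A}{2r^2}\rho\Big]\dd x .
\]
Let $\tilde v=e^{-ix\cdot\dot y/2}v$, whose momentum density is $\tilde\cP=\cP-\frac12\dot y\rho$, and let $D=\int A_{kl}\Re(\partial_k\bar{\tilde v}\,\partial_l\tilde v)\dd x$. The first two terms above add up to
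\[
2D-\dot r\int Az\cdot\tilde\cP\dd x+\frac{\dot y}2\cdot\int A\big(2\cP-(\dot y+\dot rz)\rho\big)\dd x .
\]
The last integral vanishes by \eqref{ode}. Since $Az\cdot z$ is bounded, the Cauchy--Schwarz inequality bounds the middle term by $C|\dot r|D^{1/2}\le\varepsilon D+C\varepsilon^{-1}\dot r^2$, for any $0<\varepsilon\le1$.

\textbf{Step 3: Positivity.} Let $\chi=\varphi(2z)$ and $f=\chi\tilde v$. Since $A\ge\chi^2\mathrm{Id}$ and $\tr A\le2$,
\[
D\ge\|\nabla f\|_2^2+\int\chi(\Delta_x\chi)\rho\dd x,\qquad\int\frac{\tr A}2G(v)\dd x\le\int G(f)\dd x+C\int_{|z|\ge1/2}|v|^4\dd x .
\]
Therefore
\[
r(Z'+\cE)\ge4E(f)-\varepsilon\|\nabla f\|_2^2-C\int_{|z|\ge1/2}\big(|v|^4+r^{-2}|v|^2\big)\dd x-C\varepsilon^{-1}\dot r^2 .
\]
Take $\varepsilon$ to be a small multiple of $\delta(t)^2$. Corollary \ref{coer} and $\|f\|_4^4\ge\|v\|_4^4-\int_{|z|\ge1/2}|v|^4\dd x$ give \eqref{virial}.
\end{proof}

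\section{Proof of Theorem \ref{seq}}\label{s6}
In this section $u$ has mass $m_c$ and blows up forward in time, $0\in I$, and constants may depend on $u$.

\subsection{Intervals of local existence}\label{s61}
Take $g(t)$ as in Proposition \ref{comp}, and let $\lambda(t)$, $x(t)$, $\xi(t)$ be its parameters in \eqref{group}. By Lemma \ref{local} there is $c_0>0$ such that the solutions with data $g(t)^{-1}u(t)$ exist on $[0,c_0]$, have $L^4_{t,x}$ norm at most $1$ there, and stay in one compact subset of $L^2$. Set
\[
t_0=0,\qquad\lambda_k=\lambda(t_k),\qquad\xi_k=\xi(t_k),\qquad t_{k+1}=t_k+c_0\lambda_k^2,\qquad J_k=[t_k,t_{k+1}].
\]
Then $\|u\|_{L^4_{t,x}(J_k)}\le1$.

Given two compact sets of nonzero functions, the elements of $\cG$ that map a point of the first into the second form a compact set. Hence $\lambda(t)\sim\lambda_k$ and $|\xi(t)-\xi_k|\lesssim\lambda_k^{-1}$ on $J_k$. For the same reason $\lambda(t)$ is bounded below on compact time intervals, so $t_k\to\sup I$. By precompactness,
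\[
\omega(R):=\sup_k\sup_{t\in J_k}\Big(\|u(t)\|_{L^2(|x-x(t)|\ge R\lambda_k)}+\|\hat u(t)\|_{L^2(|\xi-\xi_k|\ge R/\lambda_k)}\Big)\to0\qquad\text{as }R\to\infty .
\]
So Theorem \ref{lts} applies with $p=2$ and $\mu_k=C/\lambda_k$. H\"older's inequality on a disc of radius $C\lambda_k$ shows that
\begin{equation}\label{lower}
\|v(t)\|_4^4\gtrsim\lambda_k^{-2}\qquad\text{if }t\in J_k\text{ and }\|u(t)-v(t)\|_2\le\tfrac12\sqrt{m_c}.
\end{equation}
None of these constants changes when $u$ is rescaled or Galilean transformed.

\begin{lemma}[No rapid cascade]\label{cascade}
Let $\Lambda\ge1$ and $k\le n$. If $\delta(t_k)\ge\Lambda^{-1}$ and $\sum_{l=0}^n(\lambda_k/\lambda_l)^2\le\Lambda$, then $\lambda_l\le C(\Lambda)\lambda_k$ for all $l\le n$.
\end{lemma}

\begin{proof}
Normalize $\lambda_k=1$ and $\xi_l=0$, and assume $\lambda_l\ge1$. Apply Theorem \ref{lts} on $J_0\cup\dots\cup J_n$ with $p=2$ and $K=C\Lambda^{1/2}\ge1$. For $L$ large in terms of $\Lambda$, we have $\|u(t_k)-v(t_k)\|_2\le\omega(L/2)\le\frac12\sqrt{m_c}$. So Corollary \ref{coer}, \eqref{lower} and \eqref{lts2} give
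\[
\Lambda^{-2}\lesssim E(v(t_k))\lesssim\|\nabla v(t_l)\|_2^2+L^2\omega(K\lambda_l)^2+\frac{K^4}{L^2}\lesssim\frac1{\lambda_l}+L^2\omega\big(\lambda_l^{1/2}\big)^2+\frac{K^4}{L^2}.
\]
In the last step we split $\nabla v(t_l)$ at the frequency $\lambda_l^{-1/2}$. Fix $L=L(\Lambda)$ so large that the last term can be absorbed on the left. The other two terms tend to zero as $\lambda_l\to\infty$, so $\lambda_l\le C(\Lambda)$.
\end{proof}

\subsection{A slowly varying radius}
Let $n\ge m\ge1$. Call a set of $m$ consecutive integers in $\{0,\dots,n\}$ a window, and define
\[
\ell_k=\min_{\text{windows }W\ni k}\ \max_{l\in W}\lambda_l,\qquad0\le k\le n .
\]

\begin{lemma}\label{smooth}
With constants independent of $m$ and $n$:
\begin{enumerate}
\item $\lambda_k\le\ell_k\le C^m\lambda_k$;
\item if $\ell_k\ne\ell_{k+1}$, then $\ell_k\sim\ell_{k+1}\sim\lambda_k$;
\item $\sum_{k<n}|\ell_{k+1}^{-1}-\ell_k^{-1}|\le\frac2m\sum_{k\le n}\ell_k^{-1}$.
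\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $\lambda_{k+1}\sim\lambda_k$.

For (2), suppose that $\ell_k<\ell_{k+1}$; the other case is symmetric. An optimal window for $k$ cannot contain $k+1$, so it ends at $k$. Shifting it one step to the right gives $\ell_{k+1}\le\max(\ell_k,\lambda_{k+1})$. Thus $\lambda_k\le\ell_k<\ell_{k+1}\le\lambda_{k+1}$.

For (3), note that each set $\{k:\ell_k^{-1}>s\}$ is a union of windows. So the number of jumps of its indicator function is at most $2/m$ times its cardinality. Integrate in $s>0$.
\end{proof}

\subsection{Conclusion}
Suppose that the first assertion of Theorem \ref{seq} fails. After a time translation, $\delta(t)\ge d>0$ on $[0,\sup I)$. We choose large numbers $R$, $m$ and $n$, in this order. Normalize $\min_{k\le n}\lambda_k=1$ and $\xi_0=0$. Put
\[
J=J_0\cup\dots\cup J_n,\qquad\sigma=\sum_{k\le n}\lambda_k^{-1}\ge\sum_{k\le n}\lambda_k^{-2}\ge1,\qquad K=R\sigma^{1/2},\qquad L=RK .
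\]
Let $r$ be affine on each $J_k$, with $r(t_k)=R\ell_k$ and $r(t_{n+1})=R\ell_n$. By Lemma \ref{smooth}, $r\sim R\ell_k\ge R\lambda_k$ on $J_k$, and
\[
\int_J\frac{\dot r^2}r\dd t\lesssim R\sum_{k<n}\frac{(\ell_{k+1}-\ell_k)^2}{\lambda_k^2\ell_k}\lesssim R\sum_{k<n}|\ell_{k+1}^{-1}-\ell_k^{-1}|\lesssim\frac Rm\sum_{k\le n}\ell_k^{-1}.
\]

Write $o_R(1)$ for a quantity that tends to zero as $R\to\infty$, uniformly in $m$ and $n$. By \eqref{lts1} with $p=2$, we have $Y_J(L/20)\lesssim\omega(R)+R^{-2}$. Also $\sum_k(R\lambda_kL)^{-2}\le R^{-6}$. So $\Xi=o_R(1)$, and Proposition \ref{vir} applies for large $R$.

By \eqref{center}, $|z|\ge1/2$ implies $|x-x(t)|\ge r/4$. Hence $\|v(t)\|_{L^2(|z|\ge1/2)}=o_R(1)$, and
\[
\int_{J_k}\int_{|z|\ge1/2}\Big(|v|^4+\frac{|v|^2}{r^2}\Big)\dd x\dd t\le o_R(1)\|v\|^3_{L^3_tL^6_x(J_k)}+CR^{-2}=o_R(1).
\]
On the other hand, $\int_{J_k}\|v\|_4^4\dd t\gtrsim1$ by \eqref{lower}. Divide \eqref{virial} by $r$, integrate over $J$, and use $|Z|\lesssim L$. We obtain
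\[
\Big(\frac{c\,d^2-o_R(1)}R-\frac{CR}{m\,d^2}\Big)\sum_{k\le n}\ell_k^{-1}\lesssim L=R^2\sigma^{1/2}.
\]
Fix $R$ and then $m$ so that the bracket is at least $c\,d^2/(2R)$. Since $\sum\ell_k^{-1}\ge C^{-m}\sigma$, it follows that $\sigma$ is bounded independently of $n$.

Now apply Lemma \ref{cascade} at an index $k$ with $\lambda_k=1$. It bounds $\max_{l\le n}\lambda_l$ independently of $n$. Hence $n\lesssim\sigma\lesssim1$, which is false for large $n$. This proves the first assertion.

By Proposition \ref{comp}, a solution of the kind considered exists. It satisfies $\delta(t)\ge M(\bQ)^{1/2}-m_c^{1/2}$, so $m_c=M(\bQ)$. \qed

\section{Proof of Theorem \ref{near}}\label{s7}
Let $\eta_0$ be a small constant depending only on $N$. In the first three subsections, $u$ has mass $M(\bQ)=m_c$, blows up forward in time, and satisfies
\begin{equation}\label{hyp}
0<\delta(t)\le\eta_0\qquad\text{on }[0,\sup I).
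\end{equation}
For each $t$, choose any $g(t)\in\cG$ such that $q(t)=g(t)\bQ$ satisfies $\|u(t)-q(t)\|_2\le2\delta(t)$. No regularity in $t$ is required.

Since $\Re\langle g(t)^{-1}u(t),\bQ\rangle\ge\frac12M(\bQ)$, this $g(t)$ differs from the one in Proposition \ref{comp} by an element of a fixed compact subset of $\cG$. So $\{g(t)^{-1}u(t)\}$ is again precompact, and we use Subsection \ref{s61} with this choice of $g(t)$. Compare $u$ with the soliton through $q(t_k)$ by Lemma \ref{local}. For small $\eta_0$, this shows that $c_0$ can be taken to depend only on $N$, and that
\[
\tfrac12\le\lambda(t)/\lambda_k\le2,\qquad|\xi(t)-\xi_k|\le\lambda_k^{-1}\qquad\text{on }J_k .
\]
Thus the hypotheses of Theorem \ref{lts} on $J_k$ hold for $p=120$ with $\mu_k=C/\lambda_k$, where $C$ depends only on $N$. They still hold if $\xi_k$ is replaced by $\xi(t')$ for any $t'\in J_k$. The constants in the next two lemmas depend only on $N$.

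\subsection{Comparison of $\delta$ at different times}

\begin{lemma}\label{compare}
Let $J=J_{n_1}\cup\dots\cup J_{n_2}$, with $\lambda_l\ge\frac18$ for $n_1\le l\le n_2$. Let $\Gamma\ge n_2-n_1+1$ be sufficiently large, and let $L=\Gamma^{1/30}$. Then
\begin{equation}\label{harnack}
\delta(t)/\lambda(t)\lesssim L\big(\delta(t')+\Gamma^{-2}\big)\qquad\text{for all }t,t'\in J.
\end{equation}
If $\xi(t')=0$, then also $Y_J(L/20)\lesssim\delta(t')+\Gamma^{-2}$ and $|\xi(t)|\le L^{1/2}$ on $J$.
\end{lemma}

\begin{proof}
We may assume that $\xi(t')=0$. Put $\beta=\delta(t')+\Gamma^{-2}$ and $K=L^{1/2}=\Gamma^{1/60}$. The rapid decay of $\hat Q$ gives $\|\hat u(t')\|_{L^2(|\xi|\ge K)}\lesssim\beta$. Theorem \ref{lts} applies with $p=120$, since $K\gg\Gamma^{1/120}$, and $(K/L)^{120}=\Gamma^{-2}$. This proves the last two claims, and it shows that $E(v(t))\le E(v(t'))+CL^2\beta^2$.

At time $t'$ write $v=q+\epsilon$, so that $\|\epsilon\|_2\lesssim\beta$ and $\|\nabla\epsilon\|_2\lesssim L\beta$. We have $E(q)=0$, $\Delta q+F(q)=\lambda(t')^{-2}q$ and $\|q\|_\infty\lesssim1$. Therefore
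\[
E(v(t'))=-\lambda(t')^{-2}\Re\langle q,\epsilon\rangle+O(L^2\beta^2),\qquad-2\Re\langle q,\epsilon\rangle=\|\epsilon\|_2^2+M(u)-M(v(t'))\lesssim\beta^2 .
\]
So $E(v(t))\lesssim L^2\beta^2$. Since $v(t)$ is close to $q(t)$ in $L^2$, pairing it with $q(t)$ gives $\|v(t)\|_4^4\gtrsim\lambda(t)^{-2}$. Corollary \ref{coer} now yields \eqref{harnack}.
\end{proof}

\subsection{Convexity of the scaling parameter}

\begin{lemma}\label{plateau}
Let $n_1\le k\le n_2$, and suppose that $\frac18\le\lambda_l/\lambda_k\le8$ for $n_1\le l\le n_2$. Then
\[
n_2-n_1\le\delta(t_k)^{-3/2}\qquad\text{and}\qquad\lambda_k\le\tfrac32\max(\lambda_{n_1},\lambda_{n_2}).
\]
\end{lemma}

\begin{proof}
Normalize $\lambda_k=1$ and $\xi_k=0$, and put $d=\delta(t_k)\le\eta_0$. We assume $n_2-n_1\le\lceil d^{-3/2}\rceil$ and prove the stronger bound $n_2-n_1\lesssim d^{-5/4}$. This rules out longer ranges too, since they contain a range of length $\lceil d^{-3/2}\rceil$ that includes $k$.

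\textbf{Step 1: Bounds on $J=J_{n_1}\cup\dots\cup J_{n_2}$.} Take $\Gamma=3d^{-3/2}$ in Lemma \ref{compare}, so that $L\sim d^{-1/20}$, and take the constant radius $r=L$. On $J$ we have $\lambda(t)\sim1$. Using \eqref{harnack} in both directions, we find
\[
d/L\lesssim\delta(t)\lesssim Ld,\qquad|\xi(t)|\le L^{1/2},\qquad\Xi\lesssim d^2 .
\]
In particular Proposition \ref{vir} applies. The tails of $q(t)$ at frequencies $|\xi|\ge L$ and at distances $|x-x(t)|\ge L/4$ are smaller than any power of $d$. With $\delta=\delta(t)$, we therefore have
\begin{equation}\label{eps}
\|v-q\|_2\lesssim\delta,\qquad\|\nabla(v-q)\|_2\lesssim L\delta,\qquad\|v-q\|_4^4\lesssim L^2\delta^4 .
\end{equation}
The same three bounds hold for $v$ itself on the region $|z|\ge1/2$.

\textbf{Step 2: The length of $J$.} The exterior integral in \eqref{virial} is $O(L^2\delta^4+L^{-2}\delta^2)$, which is much smaller than $\delta^2$. Since $\|v\|_4\gtrsim1$, we get
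\begin{equation}\label{Zmono}
Z'+\cE\gtrsim\delta^2/L\gtrsim d^2/L^3,\qquad\int_J|\cE|\dd t\lesssim Ld^2 .
\end{equation}
The expression $\Im(\bar q(\nabla-i\xi(t))q)$ vanishes identically. So \eqref{eps} gives $\|\cP-\xi(t)\rho\|_1\lesssim L\delta$. By \eqref{center},
\[
|Z|\lesssim L\delta+|\xi(t)|\,\Xi\lesssim L^2d .
\]
Integrating \eqref{Zmono}, we obtain $n_2-n_1\lesssim|J|\lesssim L^5/d\sim d^{-5/4}$.

\textbf{Step 3: The variance.} Let $V(t)=L^2\int b\rho\dd x$. By \eqref{mass} and $\nabla b=Az$,
\[
V'=2LZ-L\,\dot y\cdot\int a\rho\dd x+L\int(Az-a)\cdot(2\cP-\dot y\rho)\dd x+2L^2\int b\,\Im(\bar v\cR)\dd x .
\]
The second term is $O(L^2d^2)$ by \eqref{center}. The third is $O(L^2\delta^2)=O(L^4d^2)$, because $Az-a$ is bounded and vanishes for $|z|\le1$. The fourth is $O(L^2d^2)$ in $L^1(J)$ by \eqref{flux1}. By \eqref{Zmono}, $Z$ is within $O(Ld^2)$ of an increasing function. Hence on $J$ the function $V$ differs from a convex function by $O(|J|L^4d^2)=O(d^{1/2})$.

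Finally, $\|\rho-|q|^2\|_1\lesssim Ld$. So $\int a\rho\dd x=M(\bQ)(x(t)-y(t))/L+O(Ld)$, and \eqref{center} improves to $|y(t)-x(t)|\lesssim L^2d$. It follows that
\[
V(t)=\tfrac12\big\||x|\bQ\big\|_2^2\,\lambda(t)^2+O(L^3d).
\]
Thus $\lambda(t)^2$ is within $O(d^{1/2})$ of a convex function on $J$. In particular $1=\lambda_k^2\le\max(\lambda_{n_1}^2,\lambda_{n_2}^2)+O(d^{1/2})$.
\end{proof}

\subsection{Finiteness of the lifespan}

\begin{proposition}\label{finite}
Under the assumption \eqref{hyp}, $\sup I<\infty$.
\end{proposition}

\begin{proof}
In this proof constants may depend on $u$. Normalize $\lambda_0=1$. Let $k_0=0$, and let $k_{i+1}$ be the first $k>k_i$ with $\lambda_k/\lambda_{k_i}\notin(\frac12,2)$. It exists by the first bound of Lemma \ref{plateau}, and $\frac14\le\lambda_l/\lambda_{k_i}\le4$ for $k_i\le l\le k_{i+1}$.

Call the step from $k_i$ to $k_{i+1}$ a rise if $\lambda_{k_{i+1}}\ge2\lambda_{k_i}$, and a fall otherwise. A rise is never followed by a fall, for this would violate the second bound of Lemma \ref{plateau} with $(n_1,k,n_2)=(k_{i-1},k_i,k_{i+1})$. So either all but finitely many steps are rises, or all steps are falls.

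Next we bound $k_i$. Put $\nu_i=\min_{l\le k_i}\lambda_l\le1$ and $\Gamma_i=k_i+\nu_i^{-1}$. Rescale by $\nu_i$, and apply \eqref{harnack} with $t=0$, $t'=t_{k_i}$ and $\Gamma=\Gamma_i$. For large $i$ this gives
\[
\delta(0)\,\nu_i\lesssim\Gamma_i^{1/30}\big(\delta(t_{k_i})+\Gamma_i^{-2}\big).
\]
The last term can be absorbed, since $\Gamma_i^{-2}\le\nu_i\Gamma_i^{-1}$ and $\Gamma_i\to\infty$. Hence $\delta(t_{k_i})\gtrsim\nu_i\Gamma_i^{-1/30}$ for all $i$, and Lemma \ref{plateau} gives $k_{i+1}-k_i\lesssim\nu_i^{-3/2}\Gamma_i^{1/20}$. The right side increases with $i$. Summing, we get $\Gamma_i\lesssim i\,\nu_i^{-3/2}\Gamma_i^{1/20}$, and so
\begin{equation}\label{count}
k_i\le\Gamma_i\lesssim i^2\nu_i^{-5/3},\qquad i\ge1 .
\end{equation}

\textbf{Case 1.} All but finitely many steps are rises. Then $\nu_i\gtrsim1$ and $\lambda_{k_i}\gtrsim2^i$, so \eqref{count} gives $\sum_l\lambda_l^{-2}\lesssim\sum_ii^24^{-i}<\infty$. By Lemma \ref{cascade} with $k=0$, the sequence $\lambda_l$ is bounded. This contradicts $\lambda_{k_i}\gtrsim2^i$.

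\textbf{Case 2.} All steps are falls. Then $\nu_i=\lambda_{k_i}\le2^{-i}$, and \eqref{count} gives
\[
\sup I=c_0\sum_l\lambda_l^2\lesssim\sum_{i\ge1}k_i\nu_i^2\lesssim\sum_{i\ge1}i^22^{-i/3}<\infty .\qedhere
\]
\end{proof}

\subsection{End of the proof}
Let $u$ be as in Theorem \ref{near}, with $\eta_*\ll\eta_0$.

\subsubsection{Part A: infinite time blowup}
If $\sup I=\infty$, Proposition \ref{finite} shows that $\delta$ vanishes at some time. So $u$ has the form \eqref{sol}. This part needs only $\delta\le\eta_0$.

\subsubsection{Part B: finite time blowup}
Suppose that $T=\sup I<\infty$. Then $\delta(t)>0$, and we choose $q(t)$ as before. Comparison with the soliton through $q(t)$ shows that $\lambda(t)^2\le\varepsilon(T-t)$ on $[0,T)$, where $\varepsilon=\varepsilon(\eta_*)\to0$ as $\eta_*\to0$.

As in \cite{D23}, we pass to the transform $\tilde u$ in \eqref{pc}. It is defined for $\tau\ge1/T$, has mass $M(\bQ)$, and blows up forward in time. For $t=T-\tau^{-1}$, the transformation sends $q(t)$ to $e^{i|x-\tau x(t)|^2/4\tau}\tilde q$, where $\tilde q\in\cG\bQ$ has center $\tau x(t)$ and scale $\tau\lambda(t)$. Therefore
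\[
\delta(\tilde u(\tau))\le2\eta_*+C\tau\lambda(t)^2\le2\eta_*+C\varepsilon\le\eta_0
\]
if $\eta_*$ is small. By Part A, $\tilde u$ has the form \eqref{sol}. Inverting \eqref{pc} gives \eqref{pcsol} on $[0,T)$, with $2\xi$ in place of $\xi$. By uniqueness the formula holds on all of $I=(-\infty,T)$. This completes the proof of Theorem \ref{near}, and with it the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{CGHY} X. Cheng, Z. Guo, G. Hwang, and H. Yoon, \emph{Global well-posedness and scattering of the two dimensional cubic focusing nonlinear Schr\"odinger system}, J. Differential Equations {\bf 433} (2025), Article 113225.

\bibitem{CMZ} X. Cheng, Z. Ma, and J. Zheng, \emph{Classification of the minimal-mass blowup solutions to the two dimensional focusing cubic nonlinear Schr\"odinger system}, arXiv preprint, April 2025.

\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. {\bf 179} (2001), 409--425.

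\bibitem{D15} B. Dodson, \emph{Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state}, Adv. Math. {\bf 285} (2015), 1589--1618.

\bibitem{D16} B. Dodson, \emph{Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schr\"odinger equation when $d=2$}, Duke Math. J. {\bf 165} (2016), 3435--3516.

\bibitem{D22} B. Dodson, \emph{The $L^2$ sequential convergence of a solution to the mass-critical NLS above the ground state}, Nonlinear Anal. {\bf 215} (2022), Paper No. 112612.

\bibitem{D23} B. Dodson, \emph{A determination of the blowup solutions to the focusing NLS with mass equal to the mass of the soliton}, Ann. PDE {\bf 9} (2023), Paper No. 3.

\bibitem{D24} B. Dodson, \emph{A determination of the blowup solutions to the focusing, quintic NLS with mass equal to the mass of the soliton}, Anal. PDE {\bf 17} (2024), 1693--1760.

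\bibitem{DM} T. Duyckaerts and F. Merle, \emph{Dynamic of threshold solutions for energy-critical NLS}, Geom. Funct. Anal. {\bf 18} (2009), 1787--1840.

\bibitem{F} C. Fan, \emph{The $L^2$ weak sequential convergence of radial focusing mass critical NLS solutions with mass above the ground state}, Int. Math. Res. Not. IMRN (2021), no. 7, 4864--4906.

\bibitem{KLVZ} R. Killip, D. Li, M. Visan, and X. Zhang, \emph{Characterization of minimal-mass blowup solutions to the focusing mass-critical NLS}, SIAM J. Math. Anal. {\bf 41} (2009), 219--236.

\bibitem{Kw} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. {\bf 105} (1989), 243--266.

\bibitem{LZ} D. Li and X. Zhang, \emph{On the rigidity of solitary waves for the focusing mass-critical NLS in dimensions $d\ge2$}, Sci. China Math. {\bf 55} (2012), 385--434.

\bibitem{MMZ} Z. Ma, C. Miao, and J. Zheng, \emph{Classification of minimal-mass blowup solutions to the mass-critical Hartree equation at the $L^2$-critical level}, arXiv:2610.15460.

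\bibitem{M} F. Merle, \emph{Determination of blow-up solutions with minimal mass for nonlinear Schr\"odinger equations with critical power}, Duke Math. J. {\bf 69} (1993), 427--454.

\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 42} (2009), 261--290.

\bibitem{T} T. Tao, \emph{A physical space proof of the bilinear Strichartz and local smoothing estimates for the Schr\"odinger equation}, unpublished note, 2010.

\bibitem{TVZ} T. Tao, M. Visan, and X. Zhang, \emph{Minimal-mass blowup solutions of the mass-critical NLS}, Forum Math. {\bf 20} (2008), 881--919.

\bibitem{TZ} L. Tu and Y. Zhou, \emph{Physical space proof of bilinear estimates and applications to nonlinear dispersive equations}, arXiv:2410.13656.

\bibitem{Wa} J. Wang, \emph{A new proof of global well-posedness for the mass-critical nonlinear Schr\"odinger equation and its extension to Hamiltonian systems}, arXiv:2611.41180.

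\bibitem{W1} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. {\bf 87} (1982/83), 567--576.

\bibitem{W2} M. I. Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. {\bf 16} (1985), 472--491.

\bibitem{W3} M. I. Weinstein, \emph{On the structure and formation of singularities in solutions to nonlinear dispersive evolution equations}, Comm. Partial Differential Equations {\bf 11} (1986), 545--565.

\end{thebibliography}
\end{document}
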